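\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\calf}{\mathcal F}
\newcommand{\cals}{\mathcal S}
\newcommand{\calx}{\mathcal X}
\newcommand{\call}{\mathcal L}
\newcommand{\caly}{\mathcal Y}
\newcommand{\cala}{\mathcal A}
\newcommand{\cale}{\mathcal E}
\newcommand{\gP}{\mathfrak P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sq}{\mathsf q}
\newcommand{\Fr}{\mathrm{Fr}}
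\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Factorization of pro-characteristic ideals of Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a global function field $F$ of characteristic $p$ and let $\calf/F$ be a finitely ramified $\Z_p^\N$-extension. With no further hypothesis, we show that the elementary divisors of the torsion of the dual Selmer group over $\calf$ specialize to those over every large $\Z_p^d$-subextension. When $\calf$ is a ray class extension and $A$ is potentially ordinary at the ramified places, we determine the multiplicities of these divisors away from $p$: there are no Jordan blocks, and repeated factors come only from endomorphisms of $A$. For $p$ odd, the pro-characteristic ideal of a non-isotrivial semistable elliptic curve over a Carlitz cyclotomic extension ramified at ordinary places is, up to a power of $p$, trivial or prime.
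\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be the function field of a smooth projective curve $C$ over a finite field of characteristic $p$ and let $A/F$ be an abelian variety, with dual $A^t$. Let $\calf/F$ be a Galois extension with group $\G\simeq\Z_p^\N$ in which finitely many places ramify. For $F\subseteq L\subseteq\calf$ put
\[ Sel(L):=\Ker\Big\{H^1(L,A[p^\infty])\longrightarrow\prod_w H^1(L_w,A)\Big\},\qquad \cals(L):=Sel(L)^\vee .\]
Cohomology is flat, $L_w$ is the union of the completions of the finite layers, and $^\vee$ is the Pontrjagin dual. We write $\L(L):=\Z_p[[\Gal(L/F)]]$ and $\L:=\L(\calf)$, with projections $\pi_L:\L\to\L(L)$.

The ring $\L$ is not noetherian. Bandini, Bars and Longhi \cite{BBL} filter $\calf$ by $\Z_p^d$-extensions $\calf_d$ and prove that, for $d\gg0$, the characteristic ideal of $\cals(\calf_d)$ projects onto that of $\cals(\calf_{d-1})$ times a power of $p$. This gives their \emph{pro-characteristic ideal}
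\[ \wt{Ch}_\L(\cals(\calf))=\bigcap_{d\gg0}\pi_{\calf_d}^{-1}\big(Ch_{\L(\calf_d)}(\cals(\calf_d))\big).\]
They assume that the ramified places are totally ramified, that $A$ has good ordinary or split multiplicative reduction at the ramified and bad places, and that some $\cals(\calf_e)$ is torsion. For such reduction at the ramified places, Tan \cite[Theorem 1]{Tan} has an exact specialization formula which does not need total ramification. Main conjectures identifying a generator over $\Z_p^d$-extensions are known for constant ordinary $A$ \cite{LLTT1} and, under a hypothesis on $\mu$, for ordinary semistable elliptic curves \cite{TTT}. A structure theory for finitely presented torsion modules over $\L$ is given in \cite{BDL}, but $\cals(\calf)$ need not be finitely generated.

Our first result removes all the hypotheses of \cite{BBL} listed above and descends the individual elementary divisors. The ring $\L$ is factorial (Lemma \ref{UFD}). We write $M\sim M'$ if two modules have isomorphic localizations at every prime of height one; for finitely generated torsion modules over $\L(\calf_d)$ this is pseudo-isomorphism. A statement holds \emph{for large $L$} if there is a finite subextension $K_0/F$ such that it holds for every $\Z_p^d$-extension $L/F$ with $K_0\subseteq L\subset\calf$.

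\begin{thm}\label{ThmA}
For every $A$ and every $\calf$ as above, there are irreducible elements $f_1,\dots,f_s$ of $\L$ and integers $e_i\geq1$ such that, for $L=\calf$ and for large $L$,
\[ \cals(L)_{tor}\sim\bigoplus_{i=1}^s\L(L)/\pi_L(f_i)^{e_i}.\]
For large $L$ the $\pi_L(f_i)$ are irreducible, they are associate only if the $f_i$ are, and $\cals(L)$ is torsion if and only if $\cals(\calf)$ is.
\end{thm}

Put $f_A:=\prod f_i^{e_i}$. For any filtration and $d\gg0$, the characteristic ideal of $\cals(\calf_d)_{tor}$ is generated by the image of $f_A$. Thus descent holds with no power of $p$, and in the torsion case $\wt{Ch}_\L(\cals(\calf))=(f_A)$.

Our main results concern the factorization of $f_A$. Let $S\neq\emptyset$ and $T$ be disjoint finite sets of places. The \emph{ray class extension} $F^{S,T}$ is the maximal abelian pro-$p$ extension of $F$ unramified outside $S$ and completely split at $T$. For $F=\F_q(\theta)$ and $T=\{\infty\}$ these are the pro-$p$ parts of the Carlitz cyclotomic extensions, the basic examples of \cite{BBL}. We call $A$ \emph{potentially ordinary} at a place if its semistable reduction there is an extension of an ordinary abelian variety by a torus.

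\begin{thm}\label{ThmB}
Let $\calf=F^{S,T}$ and let $A$ be potentially ordinary at the places of $S$. Suppose $A$ is isogenous to $\prod_i A_i^{n_i}$, with the $A_i$ simple and pairwise non-isogenous over $F$. Let $m_i^2$ be the dimension of $\End_F(A_i)\otimes\Q$ over its centre. Then $\cals(\calf)$ is torsion and
\[ \cals(\calf)\sim M_p\oplus\bigoplus_i(\L/g_i)^{n_im_i},\qquad \wt{Ch}_\L(\cals(\calf))=\Big(p^\mu\prod_i g_i^{n_im_i}\Big).\]
Here $M_p$ is killed by a power of $p$, the ideal $(g_i)$ depends only on the isogeny class of $A_i$, and $p\prod_ig_i$ is squarefree.
\end{thm}

In particular, two such abelian varieties have a common isogeny factor as soon as their pro-characteristic ideals share a prime factor other than $p$.

For the next statement let $\mathrm{Ha}$ be the Hasse invariant, i.e., the determinant of Verschiebung on Lie algebras. Define $\delta$ by $p^\delta=\prod_w|\mathrm{Ha}|_w^{-1}$, where $w$ runs over the places of good reduction and the absolute values are normalized. Let $\Pi_w$ be the geometric component group of the N\'eron model at $w$, and $F^s\subset\ov F$ the separable closure.

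\begin{thm}\label{ThmC}
In the setting of Theorem \ref{ThmB}, assume moreover that
\begin{itemize}
\item[{\bf 1.}] the Galois module $A(\ov F)[p]$ is absolutely irreducible and $A(F^s)[p]=0$;
\item[{\bf 2.}] the $p$-part of $\Pi_w$ is cyclic for all $w\notin S\cup T$;
\item[{\bf 3.}] $\delta\geq(t+1)\dim A$, where $t$ is the number of places of bad reduction in $T$.
\end{itemize}
Then $f_A$ is nonzero and squarefree modulo $p$, and $\wt{Ch}_\L(\cals(\calf))$ is $(1)$ or a prime ideal.
\end{thm}

By Theorem \ref{ThmA}, the decomposition of Theorem \ref{ThmB} and the primality of Theorem \ref{ThmC} also hold over all large $\Z_p^d$-subextensions. We do not determine $M_p$ in general, and we do not claim that the $g_i$ are always irreducible.

Section 2 proves Theorem \ref{ThmA}. In Section 3 we show that the height pairings of Selmer classes at a prime of $\L$ lie in the conormal space of that prime. We then prove that they are linearly independent by letting Galois act on them. The construction of the heights is the usual one by extensions (see \cite{Ne}); heights attached to the Carlitz tower were studied by Papanikolas \cite{Pa}. As in Kisilevsky's work \cite{Ki}, the underlying fact is that an element of $F$ which is a $p$-th power in one completion is a $p$-th power. Section 4 runs the argument modulo $p$, proves Theorem \ref{ThmC} and applies it to elliptic curves.

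\section{General descent from $\Z_p^\N$-extensions}
Let $\sharp$ be the involution $\gamma\mapsto\gamma^{-1}$ of $\L$ and put $\ov\L:=\L/p$. Duals carry the transposed action. The contragredient convention differs by $\sharp$, which does not affect our statements. Homomorphisms are continuous.

Factoriality in the first lemma is classical (\cite{CE}, \cite{Ni}).

\begin{lem}\label{UFD}
The rings $\L$ and $\ov\L$ are factorial. In both rings, for large $L$, a given irreducible element stays irreducible, a given relation $a\nmid b$ persists, and the gcd of a given ideal maps to the gcd of its image.
\end{lem}

\begin{proof}
Both rings are compact local domains. Hence the set of products of two non-units is closed, and so is the set of multiples of $a$. Any open ideal contains $\Ker\pi_L$ for large $L$. So an element outside one of these closed sets stays outside its image, which proves the first two claims about $L$.

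Since the rings at level $L$ are factorial, it follows that irreducible elements are prime. The number of non-unit factors of $a\neq0$ is bounded by that of any nonzero $\pi_L(a)$, so factorizations exist. Finally, the gcd of an ideal is the gcd of finitely many of its elements, and we apply the above to their prime factors.
\end{proof}

\begin{lem}\label{Smith}
Let $B$ be a factorial ring and $\Theta:B^n\to B^I$ a matrix of rank $\rho$, where $n$ is finite and $B^I$ is any direct product. Let $\Delta_j$ be the gcd of its minors of size $j$, with $\Delta_0=1$. Then $(\Coker\Theta)_{tor}\sim\bigoplus_{j=1}^\rho B/(\Delta_j/\Delta_{j-1})$. This module is finitely generated if $B$ is noetherian.
\end{lem}

\begin{proof}
For a prime element $g$, the inclusion $(B^I)_{(g)}\subseteq(B_{(g)})^I$ has torsion-free cokernel. So we may replace $B$ by the discrete valuation ring $B_{(g)}$. Elimination with pivots of least valuation then gives the Smith normal form in $\rho$ steps. For the last claim, the saturation of the image of $\Theta$ embeds in $B^\rho$ by projection to suitable coordinates.
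\end{proof}

We use the following standard facts.
\begin{itemize}
\item Over a local field $K$, the group $H^i(K,N)$ is dual to $H^{2-i}(K,N^D)$ for finite $N$, and $H^1(K,A)$ is dual to $A^t(K)$. The Kummer images for $A$ and $A^t$ are exact annihilators (\cite[III.6.10, III.7.8]{Mi}).
\item Let $A^0(K)$ be the group of points reducing to the identity component of the N\'eron model. By Lang's theorem, $A^0(K')$ is cohomologically trivial for finite unramified $K'/K$. At good places the Kummer classes are the integral ones.
\item The $p$-Selmer group of an abelian variety over $F$ is finite \cite{Mi2}.
\item Let $N$ be finite flat over $U=C-\Sigma$, with $\Sigma$ finite and nonempty. Let $\call_w\subseteq H^1(F_w,N)$, $w\in\Sigma$, be open subgroups, and let $Sel^*\subseteq H^1(U,N^D)$ consist of the classes orthogonal to all $\call_w$. Poitou--Tate duality (\cite[Theorem 5.1]{Ce}, \cite{DH}) gives an exact sequence
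\end{itemize}
\begin{equation}\label{PT}
H^1(U,N)\to\bigoplus_{w\in\Sigma}H^1(F_w,N)/\call_w\to(Sel^*)^\vee\to H^2(U,N)\to\bigoplus_{w\in\Sigma}H^2(F_w,N).
\end{equation}

For a place $v$, choose a finite Galois extension $K/F_v$ over which $A$ is semistable. Let $\widehat A$ be the formal group of the N\'eron model over $K$, and $B\subset A(F_v^s)$ its group of points. Let $D_v$ be the $p$-part of the torsion group $A(F_v^s)/B$. Now $A(F_v^s)$ is dense in $A(\ov{F_v})$, and the $\ov{F_v}$-points of $\widehat A$ form an open $p$-divisible subgroup. Hence $D_v$ is the quotient of $W:=A(\ov F)[p^\infty]$ by a divisible subgroup. The next lemma follows Coates and Greenberg \cite{CG}.

\begin{lem}\label{Deep}
If $L\subseteq\calf$ has infinite inertia group at $v$, then $H^1(L_v,A)[p^\infty]\to H^1(L_v,D_v)$ is injective.
\end{lem}

\begin{proof}
We show that $H^1(L_v,B)=0$. Let $K_1\subset K_2$ be finite layers of $L_v$. The derivative of an integer $a$ of $K_1$ with respect to a uniformizer of $K_2$ lies in the different of $K_2/K_1$. So $a$ is a $p$-th power modulo this different. The conductors of the characters of $\Gal(L_v/K_1)$ are unbounded, so the different tends to $0$ by the conductor-discriminant formula. Thus the completion of $L_v$ is perfect.

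Let $L'/L_v$ be finite Galois with $K\subset L'$. Taking $p$-power roots of an element of trace $1$ in the completion and approximating, we find elements $\vartheta\in L'$ of trace $1$ with $|\vartheta|$ arbitrarily close to $1$.

Let $c$ be a cocycle of $\Gal(L'/L_v)$ in $B$ whose coordinates have absolute value at most $r<1$. Take $|\vartheta|\leq r^{-1/4}$ and put $b=\sum_\tau\tau(\vartheta)c(\tau)$, computed on coordinates. Up to quadratic terms, the group law is additive and the Galois action is semilinear. So the coordinates of the cocycle $c(\sigma)+\sigma b-b$ are bounded by $r^{3/2}$. Repeating with the same $\vartheta$ gives a series which converges in a finite extension of $F_v$ and trivializes $c$.
\end{proof}

Let $\Sigma$ be a finite set containing the ramified and the bad places, and put $U=C-\Sigma$. Write $\Sigma=\Sigma_0\sqcup\Sigma_\infty$ according as the decomposition group $\G_v$ has finite or infinite rank.

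The group $G_F$ acts on $\L$-modules through the tautological character $\chi:G_F\to\L^\times$. For a finite $\L$-module $M$ killed by $p^n$, put $A_M:=A[p^n]\otimes M$ and $D_{v,M}:=D_v[p^n]\otimes M$. These are exact functors of $M$, and we extend them to discrete modules by direct limits. Shapiro's lemma gives $H^i(U,A_{\L(L)^\vee})=H^i(U_L,A[p^\infty])$. Let $\wt H^i(M)$ be the cohomology of the mapping fibre of
\begin{equation}\label{Fibre}
R\Gamma(U,A_M)\longrightarrow R\Gamma(\ov F,A_M)\oplus\bigoplus_{v\in\Sigma_\infty}R\Gamma(F_v,D_{v,M}).
\end{equation}
Define a compact $\L$-module $P$ by
\[ P^\vee:=\Ker\Big\{\wt H^1(\L^\vee)\longrightarrow\bigoplus_{v\in\Sigma_0}H^1(\calf\otimes_FF_v,A)\Big\}.\]
It does not change when $\Sigma$ is enlarged.

\begin{prop}\label{Pres}
The module $P$ is the cokernel of a map $\Theta:\L^n\to\L^I$ with $n$ finite.
\end{prop}

\begin{proof}
A minimal presentation has $\dim\Ext^1_\L(P,\F_p)$ relations. Since $\wt H^0=0$, the functor $\wt H^1$ is left exact. Hence $\wt H^1(M)=\Hom_\L(Q,M)$ with $Q=\wt H^1(\L^\vee)^\vee$. The embedding of $\F_p$ in the injective module $\L^\vee$ shows that $\Ext^1_\L(Q,\F_p)\subseteq\wt H^2(\F_p)$.

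Put $Z_v=H^1(F_v,D_v[p])$ for $v\in\Sigma_\infty$ and $Z_v=H^1(\calf_v,A)[p]^{\G_v}$ for $v\in\Sigma_0$. The kernel of $\Ext^1_\L(P,\F_p)\to\Ext^1_\L(Q,\F_p)$ embeds in the cokernel of $\wt H^1(\F_p)\to\bigoplus_{\Sigma_0}Z_v$. So it suffices to show that $H^2(U,A[p])$ and the cokernel of $H^1(U,A[p])\to\bigoplus_\Sigma Z_v$ are finite.

Apply \eqref{PT} to the Kummer images. It shows that $H^2(U,A[p])$ is finite, and that global classes and Kummer classes together have finite index in $\bigoplus_\Sigma H^1(F_v,A[p])$. The Kummer classes have finite image in $Z_v$, since they die in $H^1(F_v,A)$ and hence in $H^1(F_v,D_v)$. It remains to see that $H^1(F_v,A[p])\to Z_v$ has finite cokernel.

For $v\in\Sigma_\infty$ this holds because the local $H^2$ of a finite group scheme is finite. For ramified $v\in\Sigma_0$, the same fact and Hochschild--Serre for the finitely generated group $\G_v$ show that the map to $H^1(\calf_v,D_v)[p]^{\G_v}$ has finite cokernel. This group contains $Z_v$ by Lemma \ref{Deep}. For unramified $v$, use Hochschild--Serre and the finiteness of $H^i(\G_v,A(\calf_v))$ for $i=1,2$.
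\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
For large $L$, all $v\in\Sigma_\infty$ ramify in $L$. Moreover all $v\in\Sigma_0$ split completely in $\calf/L$. Indeed, the saturation of $\G_v$ in $\G$ is finitely generated, so its reduction modulo $p$ injects in that of some finite quotient of $\G$.

For such $L$ and for $L=\calf$, put $P_L:=P\widehat\otimes_\L\L(L)=\Coker\pi_L(\Theta)$. Its dual is $\Hom_\L(P,\L(L)^\vee)$. Lemma \ref{Deep} and the long exact sequence of \eqref{Fibre} give
\begin{equation}\label{Control}
0\to\cals(L)\to P_L\to\L(L)^a\oplus\bigoplus_{v\in\Sigma_\infty}H^0(L\otimes_FF_v,D_v)^\vee\to A(L)[p^\infty]^\vee\to0,
\end{equation}
where $a$ is the corank of $W$.

For $v\in\Sigma_\infty$, choose $\gamma_1,\gamma_2\in\G_v$ which are nontrivial powers of two members of a basis of $\G$. The module $D_v(\calf_v)^\vee$ is finitely generated over $\Z_p$, so it is killed by a monic polynomial in $\gamma_1$ and by one in $\gamma_2$. These two elements are coprime in $\L$, hence in $\L(L)$ for large $L$. They kill the $v$-term of \eqref{Control}. Therefore $\cals(L)_{tor}\sim(P_L)_{tor}$.

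By Lemma \ref{UFD}, for large $L$ the matrix $\pi_L(\Theta)$ has the same rank $\rho$ as $\Theta$, and its gcd's of minors are the $\pi_L(\Delta_j)$. Factor the $\Delta_j/\Delta_{j-1}$ and apply Lemmas \ref{Smith} and \ref{UFD}. Finally, $\cals(L)$ is torsion exactly when $|I|=\rho+a$.
\end{proof}

\begin{rem}
Finite ramification cannot be dropped. Let $A$ be a constant ordinary elliptic curve with a rational point of order $p$. Let $\calf_1$ be the constant $\Z_p$-extension, and let each later $\calf_d$ ramify at one new place. By \cite[Theorems 1 and 2]{Tan}, all the characteristic ideals are nonzero, but each step with $d\geq3$ contributes a non-unit Euler factor. Their limit is therefore $0$.
\end{rem}

\section{Factorization for ray class extensions}
From now on we make the following

\begin{ass}
$\calf=F^{S,T}$ and $A$ is potentially ordinary at the places of $S$.
\end{ass}

Fix $v\in S$, and enlarge $\Sigma$ so that $T\subset\Sigma$ and $\mathrm{Pic}(U)=0$. Put $\G^v:=\Gal(F^{\{v\},\Sigma-\{v\}}/F)$, a quotient of $\G$. Writing hats for pro-$p$ completions, class field theory gives
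\[ \G=\Big(\prod_{w\in S}\widehat{F_w^\times}\times\prod_{w\in\Sigma-(S\cup T)}\Z_p\Big)\Big/\widehat{\mathcal O(U)^\times},\qquad \G^v=\widehat{F_v^\times}\big/\widehat{\mathcal O(U)^\times}.\]
Since $F_v/F$ is separable, $\mathcal O(U)^\times/p$ injects in $F_v^\times/p$. Hence both groups are isomorphic to $\Z_p^\N$. For the same reason the Frobenius elements $[w]$, $w\notin S\cup T$, are linearly independent in $\G/\G^p$. So the $[w]-1$ are pairwise non-associate irreducible elements, both in $\L$ and in $\ov\L$.

The variety $A$ is ordinary, $\Sigma_\infty=S$, and $D_w=W$ for $w\in S$. Thus $\wt H^0$ vanishes even without the term $R\Gamma(\ov F,A_M)$ in \eqref{Fibre}. \emph{We drop this term} and keep the name $P$, so that \eqref{Control} holds with $a=0$. Let $P^t$ be the same module for $A^t$. Let $\sT,\sT'$ be the Tate modules of $A(\ov F)$ and $A^t(\ov F)$, and put $\sV=\sT\otimes\Q$, $\sV'=\sT'\otimes\Q$.

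For $w\in S$, let $\call_w(M)\subseteq H^1(F_w,A_M)$ be the group of classes coming from the identity component $A_M^0$. For $w\in\Sigma-S$, let it be the group of classes whose restriction to $\calf_w$ lies in the Kummer image $A(\calf_w)\otimes M$. Then $\Hom_\L(P,M)$ maps onto the group of classes in $H^1(U,A_M)$ satisfying these conditions. The kernel is a quotient of $\bigoplus_{w\in S}H^0(F_w,\sT\otimes M)$.

\begin{lem}\label{FinGen}
The module $P$ is finitely generated. It is torsion if $T=\emptyset$.
\end{lem}

\begin{proof}
Let $w\in S$ and let $K/F_w$ be finite. The image $C_n(K)$ of $H^1(K,A[p^n]^0)$ in $H^1(K,A)$ is the kernel of $\Fr^n$. It is dual to the cokernel of $\Ver^n$ in $A^t(K)$, which is finite because $\Ver$ is \'etale. So the classes in $\Hom_\L(P,\F_p)$ have finite image in each $H^1(F_w,A)$, $w\in\Sigma$. Since the $p$-Selmer group is finite, so is $\Hom_\L(P,\F_p)$, and Nakayama's lemma applies.

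If $T=\emptyset$, then $\calf$ contains the constant $\Z_p$-extension $L_0$, and $\cals(L_0)$ is torsion by \cite[Theorem 1.7]{OT}. When $A$ is semistable over $K$, the map $\Ver$ is an isomorphism on formal groups, so $C_n(K)$ has at most $2\dim A$ generators. By restriction and corestriction, a nonzero multiple of the limit of the $C_n(K)$, over $n$ and $K\subset L_{0,w}$, is cofinitely generated over $\Z_p$. There are finitely many places of $L_0$ above $S$, and $\calf_w=L_{0,w}$ for $w\notin S$. Hence $P\otimes\L(L_0)$ is torsion, and so is $P$.
\end{proof}

A class in $\call_w(M)$ is called \emph{narrow} if $w\in S\cup T$, or if its restriction to $\calf_w$ comes from $A^0(\calf_w)\otimes M$. A global class is narrow if it is narrow at all $w\in\Sigma$. Multiplication by $\prod_w|\Pi_w|$ makes every element of $\Hom_\L(P,M)$ narrow. We write $\mu\otimes M$ for $\mu_{p^n}\otimes M$, $n\gg0$.

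\begin{lem}\label{Orth}
Narrow classes $x\in H^1(F_w,A_M)$ and $y\in H^1(F_w,A^t_{M'})$ satisfy $x\cup y=0$ in $H^2(F_w,\mu\otimes M\otimes M')$.
\end{lem}

\begin{proof}
For $w\in S$, the Weil pairing is trivial on the identity components. For $w\in T$, both classes are Kummer classes.

Otherwise $\calf_w/F_w$ is the unramified $\Z_p$-extension, with Frobenius $\phi$. Take a layer $K$, of degree $m$, such that $G_K$ acts trivially on $M$ and $M'$ and $y|_K$ comes from $A^{t,0}(K)\otimes M'$. Cohomological triviality shows that $\phi^m-1$ is onto on $A^0(\calf_w)/p$. By d\'evissage it is onto on $A^0(\calf_w)\otimes M$. Write $x|_{\calf_w}=(\phi^m-1)b$ with $b$ in the image of this group. Then $(\phi-1)b$ is fixed by $\phi^m$ and has norm $x|_{\calf_w}$.

Since $\G_w$ has cohomological dimension $1$, the element $(\phi-1)b$ comes from $H^1(K,A_M)$, and corestriction is onto on the classes which die over $\calf_w$. Hence $x=\mathrm{cor}_{K/F_w}x'$, where $x'$ becomes a Kummer class over some layer $K'\supseteq K$. Also $y|_K=\mathrm{cor}_{K'/K}y'$ for a Kummer class $y'$. Therefore $x\cup y=\mathrm{cor}_{K'/F_w}(x'|_{K'}\cup y')=0$.
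\end{proof}

Fix a filtration $\{\calf_d\}$. A closed prime $\gP$ of $\L$ is \emph{small} if, for $d\gg0$, its image in $\L(\calf_d)$ lies in a prime of height at most $2$. Primes with at most two generators are small. For a small $\gP$ we use the following notation.
\begin{itemize}
\item $R:=\L/\gP=\varprojlim R_n$ with $R_n$ finite, and $k$ is the fraction field of $R$.
\item $R^\sharp$ is $R$ with $G_F$ acting through $\chi^{-1}$.
\item $\nabla:\L\to\G^v\widehat\otimes R$ is the continuous derivation with $\nabla\gamma=\gamma\otimes\chi(\gamma)$, and $c(\gP)$ is the rank of the $R$-module $\nabla\gP$.
\item $\mathbb U_R:=\varprojlim(F^s)^\times\otimes R_n$. It embeds in a product of copies of $R$, because $(F^s)^\times$ has no $p$-torsion. In particular it is torsion-free.
\end{itemize}
Torsors and classes with coefficients in $R$ are compatible systems over the $R_n$. If $\gP=(g)$ or $(p,g)$, then $c(\gP)\leq1$. If moreover $g=[w]-1$ with $w\in\Sigma-(S\cup T)$, then $c(\gP)=0$.

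\begin{lem}\label{Central}
For each $w\in S$, the decomposition group $G_w\subset G_F$ contains an element $\gamma_w$ acting trivially on $\sT$ and $\sT'$, with $\chi(\gamma_w)^2\neq1$ in $R$.
\end{lem}

\begin{proof}
The image of $G_w$ in $\mathrm{Aut}(\sT\oplus\sT')$ is topologically finitely generated. So the kernel contains three elements $\gamma_i$ which are independent in $\G$, hence in $\Gal(\calf_d/F)$ for $d\gg0$. A prime of $\L(\calf_d)$ containing all the $\gamma_i^2-1$ has height at least $3$.
\end{proof}

Consequently $\sT\otimes R$ and $\sT'\otimes R^\sharp$ have no $G_w$-invariants. So $\Hom_\L(P,R)$ is exactly the group of classes satisfying the conditions $\call_w$. Also $P_\gP=\cals(\calf)_\gP$, by \eqref{Control}.

\medskip
\noindent{\bf Heights.} Let $N,N'$ be systems of finite flat $R_n$-module schemes over $U$, with compatible bilinear pairings $\langle\,,\rangle$ into $\mu\otimes R_n$. Assume that the identity components $N^0,N'^0$ of their generic fibres are of multiplicative type. The main example is $(A_R,A^t_{R^\sharp})$.

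A \emph{pointed} $N$-torsor is a torsor $x$ over $U$ with a $G_v$-fixed point $s\in x(\ov F)$. The connected component $x_s$ of $s$ over $F^s$ is an $N^0$-torsor. For pointed torsors $(x,s)$ under $N$ and $(y,s')$ under $N'$, and for $a\in N(\ov F)$ and $b\in N'(\ov F)$, put
\[ \alpha_x(\sigma)=\sigma s-s,\qquad \alpha_y(\sigma)=\sigma s'-s',\]
\[ \xi_x(b)=\langle[x_s],b\rangle,\qquad\xi_y(a)=\langle a,[y_{s'}]\rangle,\qquad\sq(a,b)=\langle\partial a,b\rangle.\]
Here $\partial:N(\ov F)\to H^1(F^s,N^0)$ is the connecting map. The last three expressions lie in $\varprojlim H^1(F^s,\mu\otimes R_n)=\mathbb U_R$, and $\sq$ is the Serre--Tate pairing. Define $\Phi(x,y):G_F\to\mathbb U_R$ by
\begin{equation}\label{Phi}
\Phi(x,y)(\sigma):=\xi_x(\alpha_y(\sigma))-\xi_y(\alpha_x(\sigma))+\sq(\alpha_x(\sigma),\alpha_y(\sigma)).
\end{equation}
This is $R$-bilinear in $x$ and $y$.

For $\psi\in\Hom(\G^v,R)$, let $E_\psi$ be $R[\epsilon]/\epsilon^2$ with $G_F$ acting by $1+\epsilon\psi$. A \emph{$\psi$-lift} of $x$ is a pointed $N\otimes_RE_\psi$-torsor reducing to $x$. Two torsors are \emph{orthogonal} if their cup product vanishes at all $w\in\Sigma-\{v\}$.

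\begin{prop}\label{Height}
To orthogonal pointed torsors $x,y$ one can attach $h(x,y)\in\G^v\widehat\otimes R$ so that
\begin{itemize}
\item[{\bf 1.}] every $R$-linear relation among elements $h(x_i,y_i)$ also holds among the $\Phi(x_i,y_i)$;
\item[{\bf 2.}] if $x$ has a $\psi$-lift orthogonal to $y$, then $\psi(h(x,y))=0$.
\end{itemize}
\end{prop}

\begin{proof}
We work over one $R_n$, since the construction is compatible with $n$. As $\mathrm{Pic}(U)=0$, we have $H^1(U,\mu\otimes R_n)=\mathcal O(U)^\times\otimes R_n$. By the reciprocity law, $H^2(U,\mu\otimes R_n)$ injects in the sum of the local groups over $\Sigma-\{v\}$. The same injectivity follows for $\mu\otimes E_\psi$, because the extension $E_\psi$ splits at these places.

Let $N_y$ be the sheaf of pairs $(\varphi,u)$, where $u\in N$ and $\varphi:y\to\mu\otimes R_n$ satisfies $\varphi(\,\cdot+u')=\varphi+\langle u,u'\rangle$. It is an extension of $N$ by $\mu\otimes R_n$, whose connecting map is cup product with $\pm y$. Since $x\cup y=0$, the torsor $x$ lifts to an $N_y$-torsor $z$, unique up to $\mathcal O(U)^\times\otimes R_n$.

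Note that $z(\ov F)=x(\ov F)$. Let $s\in x(\ov F)$ and $s'\in y(\ov F)$ be any points. Sections of $N_y^0$ are constant on $y_{s'}$, which defines $ev_{s'}:N_y^0\to\mu\otimes R_n$ over $F^s$. Put
\[ \eta(s,s'):=(ev_{s'})_*[z_s]\in(F^s)^\times\otimes R_n .\]
We have $[z_{s+a}]=[z_s]+\partial a$ and $ev_{s'+b}=ev_{s'}+\langle\,\cdot\,,b\rangle$. Moreover $(ev_{s'})_*\partial a$ is the torsor of trivializations of the push-out of $y_{s'}$ by $\langle a,\cdot\,\rangle$, so its class is $-\langle a,[y_{s'}]\rangle$. Now let $s,s'$ be the marked points and put $\eta=\eta(s,s')$. Since $\sigma\eta=\eta(\sigma s,\sigma s')$, these formulas give
\begin{equation}\label{Cob}
\sigma\eta-\eta=\Phi(x,y)(\sigma).
\end{equation}

In particular $\eta$ is fixed by $G_v$. As $\mu_p(F^s)=1$, it lies in $(F_v^h)^\times\otimes R_n$, where $F_v^h$ is the henselization. This group injects in $F_v^\times\otimes R_n$. Let $h(x,y)$ be the image of $\eta$ in $\G^v\otimes R_n$; it does not depend on $z$. If a combination of the $h(x_i,y_i)$ vanishes, the same combination of the $\eta$'s lies in $\mathcal O(U)^\times\otimes R_n$. It is then fixed by $G_F$, and \eqref{Cob} gives {\bf 1}.

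For {\bf 2}, apply the construction to the $\psi$-lift, with $\mu\otimes E_\psi$ in place of $\mu\otimes R_n$. For a suitable $z$, this lifts $\eta$ to $H^1(F_v,\mu\otimes E_\psi)$. So $\psi\cup\eta=0$ in $H^2(F_v,\mu\otimes R_n)$. By local class field theory this says that $\psi(h(x,y))=0$.
\end{proof}

For the rest of this section assume $p\notin\gP$, and put
\[ \calx:=\Hom_\L(P,R)\otimes_Rk=\Hom_\L(P_\gP,k),\qquad\calx':=\Hom_\L(P^t,R^\sharp)\otimes_Rk .\]

\begin{cor}\label{Bound}
The values of $\Phi$ on $\calx\times\calx'$ span a $k$-space of dimension at most $c(\gP)$. If $x:P_\gP\to k$ lifts to $\L_\gP/\gP^2\L_\gP$, then $\Phi(x,\calx')=0$.
\end{cor}

\begin{proof}
After scaling, all the classes and lifts below are narrow, hence orthogonal by Lemma \ref{Orth}. The ring $\L$ acts on $R\otimes_RE_\psi$ through $\iota_\psi(a)=a+\epsilon\psi(\nabla a)$.

If $\psi(\nabla\gP)=0$, then $\iota_\psi$ factors through $R$, and $\iota_\psi\circ x$ is a $\psi$-lift of $x$. So every $h(x,y)$ is killed by all $\psi$ which kill $\nabla\gP$. Since $\G^v\widehat\otimes R\simeq R^\N$, it lies in the $k$-span of $\nabla\gP$. Now use part {\bf 1} of the proposition.

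For the second claim, clear denominators so that the lift maps $P$ into the image of $\L$ in $\L_\gP/\gP^2\L_\gP$. Every $\iota_\psi$ factors through this image. Hence $x$ has a $\psi$-lift for all $\psi$, and $h(x,y)=0$.
\end{proof}

\noindent{\bf Independence of the heights.} Put $\cale:=\End_F(A)\otimes\Q_p$. Let $\mathcal D$ be the Dieudonn\'e $F$-isocrystal of $A$ on its ordinary locus; its unit-root part corresponds to the dual of $\sV$. We need the following theorems.
\begin{itemize}
\item $\cale=\End_F(A[p^\infty])\otimes\Q$ (de Jong \cite[Theorem 2.6]{dJ}).
\item As an overconvergent $F$-isocrystal, $\mathcal D$ is semisimple and its endomorphisms come from $\cale$ (P\'al \cite[Theorems 1.1 and 1.2]{Pal}). By Kedlaya's full faithfulness theorem \cite{Ke}, every subobject of $\mathcal D$ coming from an overconvergent $F$-isocrystal is thus cut out by an idempotent of $\cale$.
\item A subobject of $\mathcal D$ has the same part of minimal slope as the smallest such overconvergent subobject containing it (D'Addezio \cite[Theorem 1.2.2]{DA}).
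\item A unit-root $F$-isocrystal on a curve with finite local monodromy is overconvergent \cite{Ts}.
\end{itemize}

\begin{lem}\label{Tate}
The $G_F$-module $\sV$ is semisimple and $\cale\to\End_{G_F}(\sV)$ is onto. Let $\varepsilon$ be a primitive central idempotent of $\cale$ with $\varepsilon\sV\neq0$ and $\varepsilon^t\sV'\neq0$. Then $\sq$ has no left kernel in $\varepsilon\sV$, and some inertia group acts on $\varepsilon^t\sV'$ through an infinite quotient.
\end{lem}

\begin{proof}
By the second and third theorems, every subrepresentation of $\sV$ is the image of an idempotent of $\cale$. So $\sV$ is semisimple. Following Tate, apply the same fact to $A^2$ and to the graph of $u\in\End_{G_F}(\sV)$. It shows that $u$ commutes with the commutant of $\cale$, hence comes from $\cale$.

The left kernel of $\sq$ in $\varepsilon\sV$ is stable under $G_F$ and $\cale$, so it is $0$ or $\varepsilon\sV$. In the second case the connected-\'etale sequence of $\varepsilon A[p^\infty]$ splits up to isogeny over $F^s$. The splitting is unique, so it is defined over $F$. This gives a nontrivial central idempotent in the simple algebra $\varepsilon\cale$, which is absurd.

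If all inertia groups had finite image, the unit-root isocrystal attached to $\varepsilon^t\sV'$ would be cut out by an idempotent. The isotypic group $\varepsilon^tA^t[p^\infty]$ would have a nonzero \'etale factor, so it would be \'etale. This contradicts $\varepsilon\sV\neq0$.
\end{proof}

Extend scalars to an algebraic closure $\ov k$ of $k$, and choose one primitive idempotent $e_i$ in each simple factor of $\cale\otimes\ov k$. Put
\[ V_i=e_i(\sV\otimes\ov k)(\chi),\quad V_i'=e_i^t(\sV'\otimes\ov k)(\chi^{-1}),\quad\calx_i=e_i(\calx\otimes\ov k),\quad\calx_i'=e_i^t(\calx'\otimes\ov k).\]
By Lemmas \ref{Tate} and \ref{Central}, the nonzero modules among the $V_i$ and $V_i'$ are irreducible and pairwise non-isomorphic. Call $i$ \emph{mixed} if both $V_i$ and $V_i'$ are nonzero. In that case $\sq$ is nonzero on $V_i\times V_i'$.

\begin{lem}\label{Alpha}
On $\calx_i$, the map $x\mapsto\alpha_x$ is injective if $V_i\neq0$, and $x\mapsto\xi_x|_{V_i'}$ is injective if $V_i=0$. The symmetric statement holds for $\calx_i'$.
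\end{lem}

\begin{proof}
Let $x\in\Hom_\L(P,R)$ have $\alpha_x=0$. Then $x_s$ is defined over $F$ and $\xi_x$ is Galois equivariant. If also $\xi_x=0$, then $x=0$, because $H^1(F,N^0)$ injects in $H^1(F^s,N^0)$. So it is enough to show that $\xi_x$ vanishes on $V_i'$ for mixed $i$. By irreducibility, it suffices to find a nonzero kernel there.

Take the place $w$ provided by Lemma \ref{Tate} for the factor of $\cale$ containing $e_i$. Let $K$ be a finite separable extension of the completion of $F_w^{nr}$ over which $A$ is semistable, and let $\mathfrak m$ be its maximal ideal. Let $\mathcal H$ be the quotient of $\widehat A$ by its multiplicative part. View $\sT'$ as the character module of $A[p^\infty]^0$, and let $\sT''\subseteq\sT'$ be the annihilator of that multiplicative part. It is stable under endomorphisms, and $G_K$ acts trivially on $\sT'/\sT''$. Hence $\sT''\otimes\ov k$ meets $V_i'$ nontrivially. In particular $\mathcal H\neq0$, so $w\notin S$ and $\calf\subset K$. We claim that $\xi_x(\sT'')=0$.

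The $\Z_p$-module $R$ is a product of copies of $\Z_p$. Each coordinate turns $x_s$ into compatible classes $c_n\in H^1(K,A[\Fr^n])$ which die in $H^1(K,A)$. We must show that they die in $H^1(K,\mathcal H[\Fr^n])$. This suffices, since $(F^s)^\times/p^n$ injects in $(K^s)^\times/p^n$.

Raynaud's uniformization writes $A=\mathcal G/Y$, where $Y$ is a constant lattice and $\mathcal G$ is an extension of an abelian scheme $\mathcal B$ by a torus. Then $\mathcal H$ is a quotient of $\widehat{\mathcal B}$. As $H^1(K,Y)=0$, the $c_n$ die in $H^1(K,\mathcal G)$, hence in $H^1(K,\mathcal B)$. So their images in $H^1(K,\mathcal B[\Fr^n])$ come from points of $\mathcal B^{(p^n)}(K)$. The residue field is perfect, so these points can be taken in the formal group.

Their images $Q_n\in\mathcal H^{(p^n)}(\mathfrak m)$ satisfy
\[ Q_n\equiv\Ver^jQ_{n+j}\pmod{\Fr^n\mathcal H(\mathfrak m)}\qquad\text{for all } j.\]
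Now $\Ver$ is nilpotent on the tangent space of the special fibre of $\mathcal H$, so $\Ver^jQ_{n+j}\to0$. Since $\Fr^n\mathcal H(\mathfrak m)$ is closed, it contains $Q_n$. This proves the claim.
\end{proof}

\begin{prop}\label{Inj}
The map $\Phi$ is injective on $\bigoplus_i\calx_i\otimes\calx_i'$.
\end{prop}

\begin{proof}
Choose bases $x_{ij}$ of $\calx_i$ and $y_{il}$ of $\calx_i'$. Let $G'\subset G_F$ be the common kernel of $\chi:G_F\to R^\times$ and of the actions on $\sT$ and $\sT'$. On $G'$ the cocycles $\alpha$ are equivariant homomorphisms.

Suppose that a combination $\alpha$ of the $\alpha_{x_{ij}}$, with $i$ fixed, vanishes on $G'$. The element $\gamma_v$ is central in $G_F/G'$ and $\alpha(\gamma_v)=0$. So $\alpha(\gamma_v\sigma)=\alpha(\sigma\gamma_v)$ gives $(\chi(\gamma_v)-1)\alpha(\sigma)=0$, and $\alpha=0$. The same holds for the $\alpha_{y_{il}}$. By Lemma \ref{Alpha} and Schur's lemma, the vectors $(\alpha_{x_{ij}}(\sigma),\alpha_{y_{il}}(\sigma))$, $\sigma\in G'$, therefore span
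\[ \mathcal W:=\bigoplus_i\big(V_i^{\dim\calx_i}\oplus(V_i')^{\dim\calx_i'}\big).\]

Now let $\Psi=\sum c_{ijl}\Phi(x_{ij},y_{il})=0$. Computing $\Psi(\sigma\tau)-\Psi(\sigma)-\Psi(\tau)$ from \eqref{Phi}, we get
\[ \sum c_{ijl}\big(\sq(\alpha_{x_{ij}}(\sigma),\alpha_{y_{il}}(\tau))+\sq(\alpha_{x_{ij}}(\tau),\alpha_{y_{il}}(\sigma))\big)=0\qquad(\sigma,\tau\in G').\]
This bilinear identity extends to $\mathcal W\times\mathcal W$, and gives $c_{ijl}=0$ for mixed $i$. What remains of $\Psi$ is linear on $\mathcal W$. Hence $\sum_jc_{ijl}\xi_{x_{ij}}$ vanishes on $V_i'$ and $\sum_lc_{ijl}\xi_{y_{il}}$ vanishes on $V_i$. By Lemma \ref{Alpha}, the other $c_{ijl}$ vanish too.
\end{proof}

The last ingredient produces enough classes in $\calx'$.

\begin{lem}\label{Dual}
If $P$ is torsion and $\gP=(g)$ has height one, then $\dim\calx_i\leq\dim\calx_i'$ for all $i$.
\end{lem}

\begin{proof}
Consider the sequence $0\to M\to J\xrightarrow{g}J\to0$, with $J=\L^\vee$ and $M=R^\vee$. We first show that each $\call_w(J)$ is $g$-divisible.

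For $w\in S$, the group $H^1(F_w,A_J^0)/g$ embeds in $H^2(F_w,A_M^0)$, which is dual to $H^0(F_w,\sT'\otimes R^\sharp)=0$. For $w\notin S$, the group $\call_w(J)$ is a quotient of the $\L$-module coinduced from $B_w=A^0(\calf_w)\otimes\Q_p/\Z_p$. The group $B_w$ is divisible, and $H^1(\G_w,B_w[p])=0$ as in Lemma \ref{Orth}. So $B_w$ is injective over $\Z_p[[\G_w]]$. The coinduced module is then injective over $\L$, hence $g$-divisible.

Now $Sel(\calf)$ is the kernel of $H^1(U,A_J)\to\mathcal J:=\bigoplus_{w\in\Sigma}H^1(F_w,A_J)/\call_w(J)$. Consider
\[ Sel(\calf)/g\longrightarrow H^1(U,A_J)/g\subseteq H^2(U,A_M).\]
By divisibility, its image is locally trivial on $\Sigma$. By the snake lemma, its kernel embeds in the cokernel of $H^1(U,A_M)\to\mathcal J[g]$. By divisibility again, $\mathcal J[g]$ is a quotient of $\bigoplus_wH^1(F_w,A_M)/\call_w(M)$. Take the limit of \eqref{PT} for $N=A_{R_n^\vee}$ and dualize. We find that each simple $\cale\otimes\ov k$-module occurs in $\cals(\calf)[g]\otimes\ov k$ at most as often as in $(\varprojlim Sel^*)\otimes\ov k$.

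We have $\varprojlim Sel^*\subseteq\Hom_\L(P^t,R^\sharp)$. At $w\in S$ this is local duality. At the other places, $\call_w(R_n^\vee)$ contains the corestrictions of the Kummer classes from all large layers of $\calf_w$, so a class orthogonal to it is Kummer over $\calf_w$.

Finally, $\cals(\calf)_\gP$ has finite length. So the kernel and the cokernel of $g$ on it have the same composition factors, and the cokernel is dual to $\calx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose first that $P$ is torsion, and let $\gP=(g)\neq(p)$ have height one. Corollary \ref{Bound}, Proposition \ref{Inj} and Lemma \ref{Dual} give
\begin{equation}\label{Key}
\sum_i(\dim\calx_i)^2\leq\sum_i\dim\calx_i\cdot\dim\calx_i'\leq c(\gP)\leq1 .
\end{equation}
For $w\notin S\cup T$ we may assume $w\in\Sigma$. Then \eqref{Key} shows that $P_{([w]-1)}=0$. So $P/([w]-1)$ is torsion over $\L/([w]-1)=\L(F^{S,T\cup\{w\}})$. The module $P$ attached to $F^{S,T\cup\{w\}}$ is a quotient of it, since its local conditions are stronger. By Lemma \ref{FinGen} and induction on $|T|$, the module $P$ is always torsion, and \eqref{Key} always holds.

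Suppose $P_\gP\neq0$. By \eqref{Key}, $\calx$ is an absolutely simple $\cale\otimes k$-module and $\Phi\neq0$. The elements of $\calx$ which lift modulo $g^2$ form an $\cale\otimes k$-submodule. It is proper by Corollary \ref{Bound}, hence zero. Thus $P_\gP$ has no summand $\L_\gP/g^e$ with $e\geq2$. So $\cals(\calf)_\gP$ is killed by $g$ and is dual to $\calx$.

For $A=A_i$, an absolutely simple $\cale\otimes k$-module has dimension $m_i$. Let $g_i$ be the product of the distinct primes other than $p$ dividing $f_{A_i}$. For $A=A_i\times A_j$ with $i\neq j$, the simplicity of $\calx$ shows that $g_i$ and $g_j$ are coprime. Since isogenies induce isomorphisms on $\cals(\calf)[1/p]$, the theorem follows from Theorem \ref{ThmA}.
\end{proof}

\section{Irreducibility for ray class extensions}
We keep the notation of Section 3 and make the following

\begin{ass}
Hypotheses {\bf 1}, {\bf 2} and {\bf 3} of Theorem \ref{ThmC} hold.
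\end{ass}

Both $\sT/p$ and $\sT'/p$ are absolutely irreducible, and $\sq$ is nonzero modulo $p$ because $A(F^s)[p]=0$. It follows that $\cale=\Q_p$, and that $A[\Fr]$ is the only proper nonzero subgroup scheme of $A[p]$.

An isogeny $A\to A^t$ which is not divisible by $p$ has degree prime to $p$. Otherwise it would embed the \'etale group $A[p]/A[\Fr]$ in $A^t[p]$. The connected-\'etale sequence of $A^t[p]$ would split, and by duality so would that of $A[p]$. We may thus identify $P^t$ with $P$.

Let $U'\supseteq U$ be the complement of $S$ and of the bad places, and let $\cala/U'$ be the abelian scheme extending $A$.

\begin{prop}\label{Frob}
If $\gP=(p)$, or $\gP=(p,g)$ with $g$ irreducible modulo $p$, then
\[ \varprojlim H^1(U',\cala[\Fr]\otimes R_n)=0 .\]
\end{prop}

\begin{proof}
The Cartier dual $\caly$ of $\cala[\Fr]$ is the kernel of Verschiebung for $\cala^t$. On the ordinary locus it is \'etale. There its cohomology with compact support has Euler characteristic $0$, since the geometric cohomology groups are finite. At any other $w\in U'$, the groups $H^0(\mathcal O_w,\caly)$ and $H^1(\mathcal O_w,\caly)$ are the kernel and the cokernel of $\Ver$ on $\mathcal O_w$-points, and the higher groups vanish. Comparing Haar measures gives $|H^1|/|H^0|=|\mathrm{Ha}|_w^{-1}$.

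By the localization sequence and the duality theorem of \cite[Proposition 2.1 and Theorem 1.1]{DH}, the groups $H^i_c(U',\caly)$ vanish for $i\neq1,2$ and have dimensions $b+\delta$ and $b$, for some $b$. The functor $R\Gamma_c$ commutes with derived change of coefficients. Hence $R\Gamma_c(U',\caly\otimes R_n^\sharp)$ is represented by a complex $R_n^{b+\delta}\to R_n^b$ in degrees $1$ and $2$. There are finitely many choices for each $n$, so we can make them compatible, with limit $\Theta':R^{b+\delta}\to R^b$. By duality, the group in the statement is $\Hom_R(\Coker\Theta',R)$.

Suppose it contains $x\neq0$. Then $\Ker\Theta'=\varprojlim H^1_c(U',\caly\otimes R_n^\sharp)$ has rank at least $\delta+1$. Let $\mathcal Z$ be its image in $\varprojlim H^1(U',\caly\otimes R_n^\sharp)$. The kernel of this map comes from the groups $H^0(F_w,\sT'\otimes R^\sharp)$ with $w\notin U'$. These vanish for $w\in S$. For bad $w\notin S$ they vanish unless $[w]-1\in\gP$, because otherwise $\chi([w])$ has infinite order. Outside $T$, this exception happens for at most one $w$, and then $c(\gP)=0$. By hypothesis {\bf 3}, the rank of $\mathcal Z$ is at least $1$ in that case and at least $2$ otherwise. So it exceeds $c(\gP)$.

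Apply Proposition \ref{Height} to $N=\cala[\Fr]\otimes R$ and $N'=\caly\otimes R^\sharp$. Every $y\in\mathcal Z$ is trivial at the places outside $U'$, so it is pointed. It is orthogonal to every torsor over $U'$, since $H^2(\mathcal O_w,\mu_p)=0$. As in Corollary \ref{Bound}, the maps $\Phi(x,y)=\xi_x\circ\alpha_y$ span a space of dimension at most $c(\gP)$. But $\xi_x$ is nonzero and equivariant, hence injective, and $y\mapsto\alpha_y$ is injective. This is a contradiction.
\end{proof}

Let $P^0$ be the quotient of $P/p$ dual to the group of narrow classes in $\Hom_\L(P,\ov\L^\vee)$. For a finite $\ov\L$-module $M$, the elements of $\Hom_\L(P^0,M)$ are narrow. By hypothesis {\bf 2}, the group $A(\calf_w)/(pA(\calf_w)+A^0(\calf_w))$ has order at most $p$ for $w\notin S\cup T$. So there is an exact sequence
\begin{equation}\label{Tam}
\bigoplus_{w\in\Sigma-(S\cup T)}\ov\L/([w]-1)\longrightarrow P/p\longrightarrow P^0\longrightarrow0 .
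\end{equation}

\begin{lem}\label{Square}
Let $Y$ be either the $\L$-module $P$, with $\gP$ small and $p\notin\gP$, or the $\ov\L$-module $P^0$, with $\gP$ as in Proposition \ref{Frob} (viewed in $\ov\L$). Put $r(\gP)=\dim_kY\otimes k$. Then
\[ r(\gP)\,r(\gP^\sharp)\leq c(\gP).\]
If the Fitting ideal of $Y$ lies in both $\gP^2$ and $(\gP^\sharp)^2$, then $c(\gP)\geq4$.
\end{lem}

\begin{proof}
For $Y=P$ the inequality is Corollary \ref{Bound} together with Proposition \ref{Inj}. For $Y=P^0$, define $\calx$ and $\calx'$ using $P^0$. Corollary \ref{Bound} holds over $\ov\L$ with the same proof. If $\alpha_x=0$, the marked point gives a generic section of the push-out of $x$ to $\cala[p]/\cala[\Fr]$. This section extends over $U'$, so $x=0$ by Proposition \ref{Frob}. The same holds on $\calx'$. Thus the proof of Proposition \ref{Inj} applies, with a single mixed index.

Under the last hypothesis, $r(\gP)$ and $r(\gP^\sharp)$ are positive. If $r(\gP)=1$, then $Y_\gP$ is cyclic and its annihilator is its Fitting ideal. So a nonzero $x\in\calx$ lifts modulo $\gP^2$ and $\Phi(x,\calx')=0$, against the injectivity of $\Phi$. Hence $r(\gP)\geq2$, and likewise $r(\gP^\sharp)\geq2$.
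\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Put $f=f_A$. It is the gcd of the Fitting ideal of $P$. By \cite[Theorem 2]{LLTT2}, the characteristic ideal of $\cals(L)$ is stable under $\sharp$ for every finitely ramified $\Z_p^d$-extension at whose ramified places $A$ is potentially ordinary. By Theorem \ref{ThmA} and Lemma \ref{UFD}, we get $(f^\sharp)=(f)$.

\noindent{\bf Reduction modulo $p$.} Since $c((p))=0$, Lemma \ref{Square} and \eqref{Tam} show that $P/p$ is $\ov\L$-torsion. So $p\nmid f$. Suppose that $g^2$ divides $f$ modulo $p$, with $g$ irreducible in $\ov\L$. Then $P/p$ has length at least $2$ at both $\gP=(p,g)$ and $\gP^\sharp$.

If $g$ is not associate to any of the $[w]-1$ in \eqref{Tam}, the same is true of $P^0$. The lemma then gives $c(\gP)\geq4$, which is false. Otherwise $\gP=\gP^\sharp$ and $c(\gP)=0$, while $r(\gP)\geq1$ by \eqref{Tam}. This also contradicts the lemma. So $f$ is squarefree modulo $p$.

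\noindent{\bf Irreducibility.} Suppose $f=ab$ with $a$ and $b$ non-units. They are coprime modulo $p$. By Lemma \ref{UFD}, so are their images $a_d,b_d\in\L(\calf_d)$ for some $d$. Let $\gP_d$ be a minimal prime over $(a_d,b_d)$. It has height at most $2$, whereas $(p,a_d,b_d)$ has height $3$. So $p\notin\gP_d$.

For $j\geq d$, choose inductively a minimal prime $\gP_{j+1}$ over $(a_{j+1},b_{j+1})$ inside the preimage of $\gP_j$. The preimages of the $\gP_j$ in $\L$ decrease. Their intersection $\gP$ is a small prime which contains $a$ and $b$ but not $p$.

The localization of $\L(\calf_j)$ at $\gP_j$ is regular of dimension at most $2$. Hence every $3\times3$ Jacobian minor of elements of $\gP$ maps into $\gP_j$ for all $j\gg0$, and so lies in $\gP$. Therefore $c(\gP)\leq2$. But $f$ lies in both $\gP^2$ and $(\gP^\sharp)^2$, which contradicts Lemma \ref{Square}.
\end{proof}

We conclude with elliptic curves. The following statement covers every Carlitz cyclotomic extension.

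\begin{cor}
Let $p$ be odd and $\calf=F^{S,T}$ with $|T|\leq1$. Let $E/F$ be a non-isotrivial semistable elliptic curve with no supersingular place in $S$. Then $\wt{Ch}_\L(\cals(\calf))=(p^\mu g_E)$, where $p\nmid g_E$ and $g_E$ is a unit or irreducible. In the second case $\pi_L(g_E)$ is irreducible for large $L$, and $(g_E)$ determines the isogeny class of $E$ among such curves.
\end{cor}

\begin{proof}
A separable point of order $p^n$ forces $j(E)\in F^{p^n}$, so $E(F^s)[p^\infty]$ is finite. Dividing by this group changes only $\mu$ and gives hypothesis {\bf 1} of Theorem \ref{ThmC}. The component groups are cyclic. The Hasse invariant is a section of the $(p-1)$-th power of the Hodge bundle, which has positive degree, and it does not vanish at multiplicative places. Hence $\delta\geq p-1\geq2\geq t+1$. Now apply Theorems \ref{ThmC}, \ref{ThmA} and \ref{ThmB}.
\end{proof}

\begin{rem}
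The second case occurs whenever $E(F)$ is infinite and $E$ has good ordinary or split multiplicative reduction on $S$. Indeed the characteristic ideals then vanish at the trivial character, by \cite[Theorem 3]{Tan}.
\end{rem}

\end{document}
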